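\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Canonical splittings and boundary planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Scott and Swarup which matches the
canonical annuli and tori of a Haken $3$-manifold with the canonical splittings
of its fundamental group. It uses one dual surface and one application of
Poincar\'e duality. The original list of exceptional tori omits a case, which we
include and show to be necessary.
\end{abstract}

The work of Jaco and Shalen \cite{JS} and of Johannson \cite{J} equips an
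orientable Haken manifold $M$ with incompressible boundary with a preferred
family of essential annuli and tori. In \cite{SS}, Scott and Swarup showed how
to read this family from $G=\pi_1(M)$. They call an embedded essential annulus
or torus \textit{canonical} if every essential map of an annulus or torus can be
properly homotoped off it. They call a splitting of $G$ over $\Z$ or $\Z^2$
\textit{algebraically canonical} if no almost invariant set over $\Z$ or $\Z^2$
crosses it. Their main theorem says that the two notions agree, except for
certain \textit{special} tori.

The proof in \cite{SS} puts an arbitrary almost invariant set into a normal form
by surgery in a cover of $M$. To pass from splittings to surfaces, it reduces the
frontier of this normal form to one annulus or torus, and then embeds that
surface in $M$ by the least area theory of \cite{FHS}. To go back, it examines
how each kind of frontier component can project into each kind of cover. The
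later treatments for Poincar\'e duality pairs \cite{SSpd,RSS} are more general,
and rest on the theory of algebraic regular neighbourhoods \cite{SSreg}.

Our proof needs no normal form, no least area surfaces and no analysis of
projections. In one direction, we take a simplest surface in $M$ dual to the
splitting. It is embedded from the start, and we need only show that it is
connected. In the other, suppose that a set over $K$ crosses a canonical surface
with group $H$. Duality yields a boundary plane of the universal cover which is
preserved by a non-trivial element of $H\cap K$. Translating this plane by $K$
shows that $K\subset H$, and the theorem follows. This treats annuli and tori
together. The characteristic submanifold is used only to describe the exceptions
in terms of Seifert pieces.

The statement needs one correction. In \cite{SS}, a canonical torus is special
if it has a Seifert piece meeting $\partial M$ on each side. With that
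definition, part 2) of \cite[Theorem 2.1]{SS} is false, as
Example~\ref{example} shows. One must also allow one side to be the twisted
$I$-bundle over the Klein bottle. We prove the theorem with this case added, and
show that the resulting list of exceptions is exact. Reeves, Scott and Swarup
\cite{RSS} classify the exceptional tori for Poincar\'e duality pairs, and we
claim no priority for the extra case.

Several ingredients are borrowed. Dual surfaces go back to Stallings, Epstein
and Waldhausen; see \cite{CS}. Lemma~\ref{ends} is a form of the duality argument
of Swarup \cite{Sw}, which is used in \cite{SS} for the Deformation Theorem. The
crossing sets in Lemmas~\ref{geometric} and \ref{notcanonical} are adapted from
Lemmas 2.5 and 2.12 of \cite{SS}. No result of \cite{SS}, \cite{SSpd} or
\cite{RSS} is assumed.

Section 1 restates the property of being canonical in terms of boundary planes.
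Section 2 proves the main theorem. Section 3 recovers the algebraic description
of the special tori, and with it the two bijections of \cite[Theorem 2.15]{SS}.

\section{Topological and algebraic background}

Throughout, $M$ is a compact orientable Haken $3$-manifold with incompressible
boundary, not a ball, and $G=\pi_1(M)$. The universal cover $W$ is contractible,
and the components of $\partial W$ are planes, which we call \textit{boundary
planes}. For $K\subset G$ we write $M_K=K\backslash W$. A subset of $W$ is
$K$\textit{-bounded} if its image in $M_K$ is relatively compact. A proper
$\pi_1$-injective map of an annulus or torus into $M$ is \textit{essential} if it
is not properly homotopic into $\partial M$. We use three standard facts.

\begin{enumerate}
\item[(F1)] A proper $\pi_1$-injective map of an annulus with group
$\langle z\rangle$ lifts to a strip with its edges in $z$-invariant boundary
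planes $\Pi$ and $\Pi'$. By contractibility, every such triple $(z,\Pi,\Pi')$
occurs and determines the map up to proper homotopy. The map is essential exactly
when $\Pi\neq\Pi'$.

\item[(F2)] Let $K\cong\Z^2$. As $H_2(M_K;\Q)=\Q$, two disjoint
$\pi_1$-injective tori in $M_K$, interior or boundary, cobound a compact
submanifold. A torus with group $K$ is essential exactly when $K$ preserves no
boundary plane. In that case $\partial M_K$ contains no torus, and both sides of
a compact core $S^1\times S^1\times I$ of $M_K$ \cite{core} are non-compact.

\item[(F3)] Let $C$ be a compact singular surface, properly mapped in general
position into a connected $3$-manifold $N$. If $H_1(N)$ is generated by loops
missing $C$, then every loop meets $C$ evenly. So $N-C$ can be coloured black and
white, with the colour changing across each sheet of $C$.
\end{enumerate}

As in \cite{SS}, we regard almost invariant sets as subsets of $W$. A
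$K$\textit{-set} is a $K$-invariant polyhedral subset $Y$ of $W$ with $K$-bounded
frontier, such that neither $Y$ nor its complement $Y^*$ is $K$-bounded. One
exists exactly when $M_K$ has at least two ends. An essential torus gives a
$K$-set by (F2). An essential annulus $(z,\Pi,\Pi')$ gives a
$\langle z\rangle$-set by (F3), applied to a singular annulus joining the cores of
the images of $\Pi$ and $\Pi'$ in $M_{\langle z\rangle}$. This set contains just
one half of each of the two planes.

A splitting $\sigma$ of $G$ over $H$ is an action on a tree $T$, without
inversions or a fixed vertex, with one orbit of edges and with $H$ the stabiliser
of an edge $e$. Splittings are conjugate if their trees are equivariantly
isomorphic. Pulling back one half of $T$, cut at the midpoint of $e$, by an
equivariant map $W\to T$ gives an $H$-set $X$. It is well defined up to
complementation and $H$-bounded changes. Note that an $H$-bounded set has bounded
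image in $T$.

\begin{definition}
A $K$-set $Y$ \textsl{crosses} $X$ if none of the four corners $X\cap Y$,
$X\cap Y^*$, $X^*\cap Y$, $X^*\cap Y^*$ is $H$-bounded. A splitting over $\Z$ or
$\Z^2$ is $\Z$\textsl{-canonical} if no $K$-set with $K\cong\Z$ crosses $X$. It is
\textsl{algebraically canonical} if this also holds for $K\cong\Z^2$.
\end{definition}

Here is our use of duality.

\begin{lemma}\label{ends}
Let $N$ be a connected orientable $3$-manifold with at least two ends.
\begin{enumerate}
\item If the inclusion of a component $B$ of $\partial N$ is a homotopy
equivalence, then some other component of $\partial N$ is not simply connected.
\item If $N=M_K$ with $K\cong\Z$, then some non-trivial element of $K$ preserves
two boundary planes.
\end{enumerate}
\end{lemma}

\begin{proof}
With rational coefficients, $H_2(N,\partial N)\cong H^1_c(N)\neq0$. In 1), the
sequence of the triple identifies this group with $H_1(\partial N-B)$. In 2), we
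have $H_2(N)=0$, so $H_1(\partial N)\to H_1(N)$ is not injective. Thus
$\partial N$ contains two open annuli, and their groups meet non-trivially.
\end{proof}

For a two-sided surface $F$ properly embedded in $M$, the components of its
pre-image in $W$ are \textit{walls}, and the complementary components are
\textit{regions}. They form the edges and vertices of the dual tree. If $F$
consists of essential annuli and tori, each wall is an interior plane or a strip
joining two different boundary planes. So a wall meets a boundary plane $\Pi$ in
at most one line. Hence the regions and walls which meet $\Pi$ form a subtree
$T_\Pi$, and each of them meets $\Pi$ in a connected set. A wall
\textit{separates} two boundary planes if they lie in different components of its
complement.

When $F$ is a single essential annulus or torus, its dual tree $T$ is a splitting,
denoted by $\Phi(F)$. We then fix a wall $A$, with stabiliser $H$ and sides $X$
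and $X^*$. If a non-trivial element of $H$ preserves a boundary plane $\Pi$, then
$\Pi$ covers an open annulus in $\partial M_H$, by (F2). So neither half of $\Pi$
is $H$-bounded.

\begin{lemma}\label{criterion}
An embedded essential annulus or torus $F$ is canonical if and only if
\begin{enumerate}
\item[(A)] the group of every essential annulus or torus fixes a vertex of $T$,
and
\item[(B)] no wall separates two boundary planes which are preserved by a common
non-trivial element.
\end{enumerate}
\end{lemma}

\begin{proof}
A map which misses $F$ lifts into one region. With (F1), this shows that (A) and
(B) are necessary. Conversely, (A) lets us homotop any essential torus off $F$.
For an essential annulus $(z,\Pi,\Pi')$, the subtree $T_\Pi\cap T_{\Pi'}$ is
non-empty by (B), and so contains a vertex fixed by $z$, by (A). This region
meets $\Pi$ and $\Pi'$ in connected $z$-invariant sets. By (F1), the annulus can be
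homotoped into its image.
\end{proof}

\begin{lemma}\label{easy}
If $\Phi(F)$ is $\Z$-canonical, then (B) holds, and (A) holds for annuli. If
$\Phi(F)$ is algebraically canonical, then $F$ is canonical.
\end{lemma}

\begin{proof}
Let $K$ be the group of an essential annulus or torus, and let $Y$ be a $K$-set.
If $K$ fixes no vertex, it has a hyperbolic element $k$ \cite{Serre}. After
conjugating, $A$ lies on the axis of $k$. Both $Y$ and $Y^*$ contain
$\langle k\rangle$-orbits, which run to both ends of the axis, so $Y$ crosses $X$.
This proves the assertions about (A).

Suppose that $z\neq1$ preserves boundary planes separated by $A$. It permutes the
finitely many walls separating them and keeps their order, so $z\in H$. The
$\langle z\rangle$-set of the annulus joining the two planes contains one half of
each, and so crosses $X$. This proves (B), and Lemma~\ref{criterion} gives the
last assertion.
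\end{proof}

It remains to define special tori. Let $\mathcal F$ be a JSJ-system, that is, a
disjoint family with one surface from each isotopy class of canonical annuli and
tori. Cutting $M$ along $\mathcal F$ gives the \textit{pieces}. A \textit{Seifert
piece} is one with a Seifert fibration in which its frontier is vertical. It is
\textit{peripheral} if it meets $\partial M$.

\begin{definition}\label{special}
A canonical torus is \textsl{special} if the piece on one side is a peripheral
Seifert piece, and the piece on the other side is either a peripheral Seifert
piece or the twisted $I$-bundle over the Klein bottle.
\end{definition}

To work with this definition we quote the Enclosing Property \cite{JS,J}: every
essential annulus or torus is properly homotopic into the characteristic
submanifold $V$, whose components are $I$-bundles and Seifert fibre spaces with
vertical frontier. The frontier of $V$ is therefore canonical, so $V$ is a union of
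pieces, up to collars of surfaces of $\mathcal F$. If $\partial M\neq\emptyset$,
then any piece in $V$ with a torus in its frontier is a Seifert piece. For the
component of $V$ containing it is Seifert, and the surfaces of $\mathcal F$ in that
component can be made vertical \cite{W1}. (An $I$-bundle component or a horizontal
surface would make $M$ an $I$-bundle over the torus or Klein bottle, and these
contain no essential torus.)

\section{The main theorem}

\begin{theorem}\label{main}
Let $M$ be an orientable Haken $3$-manifold with incompressible boundary, and let
$G=\pi_1(M)$.
\begin{enumerate}
\item Every algebraically canonical splitting of $G$ over $\Z$ or $\Z^2$ is
$\Phi(F)$ for some canonical annulus or torus $F$.
\item If $F$ is a canonical annulus or torus, then $\Phi(F)$ is algebraically
canonical unless $F$ is a special torus.
\end{enumerate}
\end{theorem}

Part 1) will follow from Lemmas~\ref{minimal} and \ref{geometric}, and part 2) from
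Lemmas~\ref{elliptic}, \ref{crossing} and \ref{translation}.

Let $\sigma$ be a splitting over $H\cong\Z$ or $\Z^2$, with tree $T$ and edge $e$. A
\textit{dual surface} is a compact two-sided properly embedded surface $F$ in $M$,
with an equivariant labelling of its regions by vertices of $T$, such that the two
regions beside any wall have adjacent labels. Each wall is then labelled by an
edge. One obtains a dual surface from any equivariant map $W\to T$ transverse to
the midpoints of the edges, and it is never empty. Let $S$ be the union of the
walls labelled $e$. Then $H\backslash S$ is a copy of $F$, and we can take $X$ to
have frontier $S$.

Choose $F$, with components $F_i$, to minimise lexicographically
\[
\Bigl(\,|\partial F|,\ \sum\nolimits_i(2-\chi(F_i))^2,\ |F|\,\Bigr),
\]
where bars denote the number of components.

\begin{lemma}\label{minimal}
The surface $F$ is $\pi_1$-injective. If $E$ is either $W$ or a boundary plane
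which meets $S$, then no component of $E-S$ is $H$-bounded.
\end{lemma}

\begin{proof}
If $F$ is not $\pi_1$-injective, the Loop Theorem gives a compressing disc. Give a
thin neighbourhood of each lift of the disc the label found across the wall on
which it ends. This compresses $F$, keeping $\partial F$ and lowering the second
entry, which is impossible.

Suppose that a component of $E-S$ is $H$-bounded, so that its labels are bounded.
Among the parts into which the walls cut it, choose a part $R$ whose label $v$ is
farthest from $e$. Let $vw$ be the edge at $v$ which equals $e$ or leads towards
$e$. Every wall bordering $R$ has label $vw$, as crossing any other would take us
farther from $e$. So the stabiliser of $R$ fixes $w$. Also $R$ is not adjacent to
any of its translates, as $G$ does not invert $vw$.

If $E=W$, relabel each $gR$ by $gw$ and erase the walls bordering it. This deletes
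components of $F$. If $E$ is a boundary plane, take a collar of $\partial M$ in
which $F$ is a product, and relabel only the collar on each $gR$. This deletes
components of $\partial F$ and creates none. Both contradict the choice of $F$.
\end{proof}

\begin{lemma}\label{geometric}
If $\sigma$ is $\Z$-canonical, then $F$ is a single essential annulus or torus, and
$\sigma=\Phi(F)$.
\end{lemma}

\begin{proof}
A boundary plane $\Pi$ which meets $S$ covers a plane, open annulus or torus in
$\partial M_H$. This surface meets $H\backslash S$ in finitely many circles, and by
Lemma~\ref{minimal} no complementary component is relatively compact. So it is an
open annulus, and the only circle is its core. Thus
\begin{itemize}
\item[$(*)$] $\Pi\cap S$ is a single line. It cuts $\Pi$ into a half in $X$ and a
half in $X^*$, neither of which is $H$-bounded.
\end{itemize}
In particular no wall is a disc. No wall is a sphere, as a sphere bounds a compact
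part of $W$. The components of $F$ are orientable with abelian fundamental group, so
they are annuli and tori, and the annuli are essential by $(*)$. We claim that $S$
is a single wall.

Suppose first that $S$ contains no strip. By (F2), two walls of $S$ would cobound an
$H$-bounded set, and so would one wall of $S$ and an $H$-invariant boundary plane.
Lemma~\ref{minimal} forbids this, so $S$ is one plane and $F$ is an essential torus.

Suppose next that $S$ contains a strip $A$, and that $S\neq A$. Then $S$ contains a
second strip $A'$ such that some infinite cyclic subgroup $L$ of $H$ preserves both.
If $H\cong\Z$, any other wall of $S$ will do. If $H\cong\Z^2$, take a translate
$hA\neq A$ with $h\in H$. These strips cut $W$ into three $L$-invariant parts: $P$
beyond $A$, $P'$ beyond $A'$, and $Q$ between them.

In $L\backslash Q$, join the cores of the annuli $L\backslash A$ and
$L\backslash A'$ by a singular annulus. A boundary circle of $L\backslash A$ misses
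it and carries $L$, so (F3) colours $Q$. The two edges of $A$ get opposite colours,
and so do those of $A'$. Let $\Pi$ be the boundary plane containing the black edge
of $A$, and let $\Pi'$ be the one containing the white edge of $A'$. By $(*)$, $\Pi$
consists of a half in $P$ and a black half in $Q$, while $\Pi'$ consists of a white
half in $Q$ and a half in $P'$.

Let $Y$ be the union of $P$ and the black part of $Q$. Its frontier is $L$-bounded,
and $\Pi\subset Y$ and $\Pi'\subset Y^*$. By $(*)$, each corner of $X$ and $Y$ contains
a half-plane which is not $H$-bounded. So $Y$ is an $L$-set crossing $X$, contrary to
hypothesis. This proves the claim.

It follows that $F$ is connected, and that the labelling maps its dual tree to $T$
bijectively on edges. Such a map of trees is an isomorphism.
\end{proof}

Lemmas~\ref{geometric} and \ref{easy} prove part 1) of Theorem~\ref{main}. For part
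2), let $F$ be a canonical annulus or torus, so that (A) and (B) hold. Let $T$, $A$,
$H$ and $X$ be as in section 1, and let $K\cong\Z$ or $\Z^2$.

\begin{lemma}\label{elliptic}
If there is a $K$-set, then $K$ fixes a vertex of $T$.
\end{lemma}

\begin{proof}
If $K\cong\Z$, then Lemma~\ref{ends} and (A) show that a non-trivial element of $K$
fixes a vertex, and so $K$ does. If $K\cong\Z^2$, then (A) applies unless $K$
preserves a boundary plane $\Pi$, which then covers a torus. If no wall meets $\Pi$,
then $K$ preserves the region containing it.

Otherwise some wall $A_0$ is a strip joining $\Pi$ to another plane $\Pi'$. Choose
independent elements $z$ and $t$ of $K$ with $zA_0=A_0$. The strips $tA_0$ and
$t^{-1}A_0$ lie on opposite sides of $A_0$, as their edges in $\Pi$ do. Also
$t\Pi'\neq\Pi'$, for otherwise (F2) would make $M_{\langle z,t\rangle}$, and hence
$M_K$, compact. So the $z$-invariant planes $t\Pi'$ and $t^{-1}\Pi'$ miss $A_0$ and are
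separated by it. This contradicts (B).
\end{proof}

The exceptions will arise from the following condition.
\begin{itemize}
\item[(S)] $F$ is a torus, and each side of $A$ contains a boundary plane which is
preserved by a non-trivial element of $H$.
\end{itemize}

\begin{lemma}\label{crossing}
If a $K$-set $Y$ crosses $X$, then $K\cong\Z^2$, $K\subset H$, and (S) holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{elliptic}, $K$ preserves a region $R$. Let $U$ be the closed side of
$A$ which does not contain $R$, and put $L=K\cap H$. If $k\in K-L$, then $A$ and $kA$
are different edges of $T$ at the same distance from $R$, so $kU$ is disjoint from
$U$.

The frontier of $Y$ lies in $KD$, for some compact connected set $D$ which meets
$R$. If $kD$ meets $U$, then $D$ meets the wall $k^{-1}A$. As $D$ meets finitely many
walls, such elements $k$ lie in finitely many cosets $Lk_i$. So the part of the
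frontier of $Y$ in $U$ is $L$-bounded. Neither $Y\cap U$ nor $Y^*\cap U$ is
$L$-bounded, as $Y$ crosses $X$. Hence $L\backslash U$ has at least two ends.

The component $B$ of $\partial U$ containing $A$ is either $A$ itself or $A$ with two
half-planes attached. Both $B$ and $U$ are contractible, so
$L\backslash B\to L\backslash U$ is a homotopy equivalence. By Lemma~\ref{ends}, some
other component $\Pi$ of $\partial U$ is preserved by a non-trivial element $z$ of
$L$. This $\Pi$ is a boundary plane which misses $A$.

If there were an element $k$ of $K-L$, then $A$ would separate $\Pi$ from
$k\Pi\subset kU$. Both are preserved by $z$, as $K$ is abelian, and this contradicts
(B). So $K\subset H$. But then $K$ preserves both regions beside $A$, and the argument
applies to both sides of $A$. Each side therefore contains a boundary plane preserved
by a non-trivial element of $K$. By (B), these two elements have no common
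non-trivial power. Thus $K\cong\Z^2$ and $F$ is a torus.
\end{proof}

So $\Phi(F)$ is algebraically canonical unless (S) holds. To finish, we express (S)
in terms of the pieces.

\begin{lemma}\label{translation}
A canonical torus $F$ satisfies (S) if and only if it is special.
\end{lemma}

\begin{proof}
We use the walls and regions of the whole system $\mathcal F$. Each of these walls
satisfies (B).

A peripheral Seifert piece beside $F$ contains a vertical annulus from $F$ to
$\partial M$. This gives a boundary plane on that side of $A$ which is preserved by
the class of the fibre. If the piece on the other side is the twisted $I$-bundle, an
element of its group outside $H$ normalises $H$ and carries this plane to the other
side of $A$. So special tori satisfy (S).

Conversely, let $\Pi$ be a boundary plane preserved by $z\in H-\{1\}$. Let $R$ be the
region beside $A$ on the same side as $\Pi$, and let $\Sigma$ be the piece which it
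covers.

Suppose that $\Pi$ misses $R$. Then some wall $A'\neq A$ of $R$ separates $\Pi$ from
$R$. Each $h\in H$ preserves $A'$, since otherwise $A'$ would separate the
$z$-invariant planes $\Pi$ and $h\Pi$. By (F2), $H\backslash\overline R$ is compact, so
it is $S^1\times S^1\times I$, bounded by the images of $A$ and $A'$. Hence $\Sigma$ is
an $I$-bundle over the torus or Klein bottle \cite[Chapter 10]{Hempel}, and it misses
$\partial M$. In the first case both of its ends would be $F$, as no two surfaces of
$\mathcal F$ are parallel, and $M$ would be closed. So $\Sigma$ is the twisted
$I$-bundle.

Suppose that $\Pi$ meets $R$. We show that $\Sigma$ lies in $V$, so that it is a
peripheral Seifert piece. There are infinitely many planes $h\Pi\neq\Pi$ with $h\in H$,
and all are $z$-invariant and meet $R$. If $\Sigma$ is not in $V$, the Enclosing
Property lets us homotop the strip of the annulus $(z,\Pi,h\Pi)$ into a $z$-invariant
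region other than $R$. The path from $R$ to this region lies in $T_\Pi\cap T_{h\Pi}$.
Its first edge is a $z$-invariant wall of $R$ joining $\Pi$ to $h\Pi$. Thus the
connected surface $R\cap\Pi$ is bordered by infinitely many $z$-invariant lines. But
these cover parallel circles in the annulus $\langle z\rangle\backslash\Pi$, so there
can be at most two.

If (S) holds, this applies on both sides of $F$. The two pieces are not both twisted
$I$-bundles missing $\partial M$, as $M$ is not closed. So $F$ is special.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Special canonical tori}

We first check that every special torus really is an exception.

\begin{lemma}\label{notcanonical}
If $F$ is an essential torus satisfying (S), then $\Phi(F)$ is not algebraically
canonical.
\end{lemma}

\begin{proof}
Let $H'$ be the subgroup of squares in $H$, and let $\Pi\subset X$ be a plane given by
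(S). Its stabiliser in $H$ is cyclic, so for some $h\in H$ the planes $\Pi$ and $h\Pi$
cover different annuli in $\partial M_{H'}$. Join their cores by a singular annulus in
$H'\backslash X$ which misses the torus $H'\backslash A$. By (F3) we can colour $W$ so
that $X^*$ is white. The black set $Y_1$ lies in $X$, and each of $Y_1$ and $X-Y_1$
contains half of $\Pi$. Construct $Y_2\subset X^*$ in the same way. Then $Y_1\cup Y_2$
is an $H'$-set which crosses $X$.
\end{proof}

\begin{example}\label{example}
Let $P$ be a pair of pants. Glue the twisted $I$-bundle over the Klein bottle to one
boundary torus $F$ of $P\times S^1$, so that the circle factor matches neither of the
two Seifert fibrations of the $I$-bundle. Then $F$ lies in the frontier of the
characteristic submanifold, and so is canonical. One adjacent piece misses
$\partial M$, so $F$ is not special in the sense of \cite{SS}. But (S) holds, as in the
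proof of Lemma~\ref{translation}, so $\Phi(F)$ is not algebraically canonical.
\end{example}

The case is missed at the start of the proof of \cite[Lemma 2.11]{SS}. There a
boundary annulus of $M_H$ on one side of $F$ is taken to imply that the piece on that
side is peripheral. With Definition~\ref{special}, the algebraic description in
\cite{SS} holds as stated.

\begin{theorem}\label{algebraic}
A splitting $\sigma$ over $H\cong\Z^2$ is $\Phi(F)$ for a special torus $F$ if and only
if $\sigma$ is $\Z$-canonical and $G$ splits over two incommensurable infinite cyclic
subgroups of $H$.
\end{theorem}

\begin{proof}
Let $F$ be special. Then $\Phi(F)$ is $\Z$-canonical by Lemma~\ref{crossing}. In an
adjacent peripheral Seifert piece, take an embedded vertical annulus $C$ from $F$ to
$\partial M$. Let $a$ be the class of the fibre, and extend it to a basis $a,h$ of $H$.
The frontier of a regular neighbourhood of $F\cup C$ in the piece is an embedded
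annulus $(a,\Pi,h\Pi)$. It is essential because $H$ does not preserve $\Pi$, so $G$
splits over $\langle a\rangle$. The other piece gives a second such element $b\in H$,
either as its fibre or, for the twisted $I$-bundle, as a conjugate of $a$. As $a$ and
$b$ preserve planes on opposite sides of $A$, they are incommensurable by (B).

For the converse, Lemma~\ref{geometric} gives $\sigma=\Phi(F)$ for an essential torus
$F$. By Lemma~\ref{ends}, there are incommensurable elements $a$ and $b$ of $H$ which
preserve boundary planes $\Pi_a$ and $\Pi_b$. Let $U$ be the closed side of $A$
containing $\Pi_a$. In $H\backslash U$, a compact singular annulus joins the loop $a$
on the torus $H\backslash A$ to the image of $\Pi_a$. Its algebraic intersection with a
loop representing $c\in H$ is, up to sign, the intersection number of $a$ and $c$ on
the torus. Hence any $c\neq1$ which is represented by loops outside every compact
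subset of $H\backslash U$ is commensurable with $a$. The same holds for $b$ and the
side containing $\Pi_b$.

Now $b$ is represented by loops far out in the image of $\Pi_b$. So $\Pi_b$ is not in
$U$, and (S) holds. By Lemmas~\ref{criterion}, \ref{easy} and \ref{translation}, it
remains to verify (A) for tori. If a subgroup $K\cong\Z^2$ fixes no vertex, it acts by
translations on an axis, and some $c\in K-\{1\}$ fixes this axis pointwise. After
conjugating, $A$ lies on the axis, so $c\in H$. The walls along the axis carry loops
representing $c$, which leave every compact subset of $M_H$ on both sides. So $c$ is
commensurable with both $a$ and $b$, a contradiction.
\end{proof}

We collect the results in their final form.

\begin{theorem}
On isotopy classes of surfaces and conjugacy classes of splittings, $\Phi$ gives
bijections
\begin{enumerate}
\item from the canonical annuli and non-special canonical tori to the algebraically
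canonical splittings of $G$, and
\item from the special tori to the $\Z$-canonical splittings over subgroups
$H\cong\Z^2$ such that $G$ splits over two incommensurable infinite cyclic subgroups of
$H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{main} and \ref{algebraic} and Lemmas~\ref{translation} and
\ref{notcanonical}, only injectivity remains. A torus is determined up to homotopy by
$H$. For an annulus, the two planes joined by $A$ are the only boundary planes $\Pi$ for
which neither $\Pi\cap X$ nor $\Pi\cap X^*$ is $H$-bounded. So by (F1) the splitting
determines the annulus up to proper homotopy. Finally, properly homotopic embedded
essential annuli or tori are isotopic \cite{W2,J}.
\end{proof}

Both classes of splittings are defined in terms of $G$ alone. This is the fact from
which Scott and Swarup derive Johannson's Deformation Theorem, so that application is
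unaffected by the change in the definition of a special torus.

\end{document}
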